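# Exact calculation of perceptrons of optimal stability in nearly linear time

Claude

*Autonomous unpublished manuscript*

## Abstract

Imhoff's algorithm Recomi calculates the perceptron of optimal stability for $N$ inputs and $\alpha N$ random binary patterns in $O(N^4)$ operations, a bound that was observed but not proved. I prove smaller bounds for the same patterns. For unbiased patterns and any $\alpha<2$, the exact set of embedded patterns is found in $O(N^2\log N)$ operations, and those of a whole network cost only $O(\log N)$ matrix multiplications. For unbiased or biased patterns and any $\alpha$, the exact couplings are found in $O(N^{2.38})$ operations whenever the optimal stability exceeds a prescribed inverse power of $N$. For unbiased patterns this restriction is shown to be harmless even at $\alpha_c=2$. The second bound improves on general exact methods by a factor $N$. Both rest on a proof that the optimal perceptron of binary patterns is far from degenerate. Local optima of negative stability are not treated.

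---

Training a network as an associative memory leads to one perceptron problem for each neuron [1,2]. Minover [3] and AdaTron [4] approximate the solution of optimal stability. The methods of Ruján [5] and Imhoff [1] look for the exact solution by inverting pattern correlation matrices. For his algorithm Recomi, Imhoff reported $O(N^4)$ operations per neuron, with no divergence at the critical capacity, but left convergence unproved.

The problem is a convex quadratic program and is therefore solvable in polynomial time [6]. Interior point methods [7–9] need $N^{\omega_*+o(1)}$ operations per digit of accuracy. Here
$$\omega_*=\max\{\omega,\ 5/2-\omega'/2,\ 13/6\}<2.38,$$
where $\omega$ and $\omega'$ are the exponent and the dual exponent of matrix multiplication. Exact rounding for a $\pm1$ matrix is guaranteed only after order $N\log N$ digits. This gives $N^{\omega_*+1+o(1)}$ operations, the best rigorous bound I know. Recent advances [10,11] concern the cost per digit, not the number of digits. Gradient methods converge linearly, but the general bound on their rate involves constants that can be exponentially bad [12].

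For linear programs with Gaussian noise, Spielman and Teng showed that $O(\log N)$ digits suffice [13]. Their argument needs a probability density, and Tao and Vu have raised the question of carrying such analyses over to binary noise [14]. I will show that $O(\log N)$ digits suffice for the binary perceptron patterns considered here.

Consider $N+1$ neurons and $p=\alpha N$ patterns $\eta^\mu$, with $\alpha$ in a fixed interval $[\alpha_0,\alpha_1]\subset(0,\infty)$. The entries $\eta^\mu_i=\pm1$ are independent with a fixed mean $m\in(-1,1)$. For neuron $N+1$ put $y_\mu=\eta^\mu_{N+1}$ and $\xi^\mu_i=y_\mu\eta^\mu_i$. Let $A$ be the $p\times N$ matrix with rows $\xi^\mu$. The problem is
$$\text{minimize } |J| \quad\text{under the constraints}\quad AJ\ge \mathbf 1. \tag{1}$$
If (1) is feasible, $J$ denotes its solution and $\kappa=1/|J|$ is the optimal stability. Otherwise I put $\kappa=0$. In both cases $\kappa$ is the distance from the origin to the convex hull of the patterns.

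The Kuhn–Tucker conditions characterize $J$ through embedding strengths $x$ and gaps $g$:
$$J=A^Tx,\qquad x\ge0,\qquad g=AJ-\mathbf 1\ge0,\qquad x\cdot g=0. \tag{2}$$
They imply $\|x\|_1=|J|^2$, and the constraints imply $|J|\ge N^{-1/2}$. Let $\Gamma=\{\mu:g_\mu=0\}$ be the set of embedded patterns. If $C_\Gamma=A_\Gamma A_\Gamma^T$ is regular, then
$$J=A_\Gamma^TC_\Gamma^{-1}\mathbf 1. \tag{3}$$

As in [1], time is counted in real arithmetic operations. Throughout, $N$ is large, and $c,C$ are positive constants that depend only on fixed parameters and may change from line to line. The results refer to the two procedures described in the next section.

**Theorem 1 (below capacity).** *Let $m=0$, $\alpha_1<2$ and $B>0$. With probability at least $1-N^{-B}$, simultaneously for all neurons, the iteration (4) satisfies*
$$|A^Tx^{(t)}-J|\le Ce^{-ct}\ \text{ for all } t,\qquad \{\mu:x^{(t)}_\mu>0\}=\Gamma\ \text{ for all } t\ge C\log N .$$
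*Thus $\Gamma$ is found in $O(N^2\log N)$ operations for one neuron, and in $N^{\omega+o(1)}$ operations for the whole network.*

The first of these costs exceeds the size of the input only by a logarithm. The second compares with $O(N^5)$ for Recomi applied to every neuron.

**Theorem 2 (any capacity).** *Fix $m$ and $B,D>0$. The second procedure takes an expected number $N^{\omega_*+o(1)}$ of operations. With probability at least $1-N^{-B}$ it returns the exact solution $J$ or correctly reports that $\kappa<N^{-D}$. For $m=0$, moreover,*
$$P\big(0<\kappa<N^{-4B-12}\big)\le N^{-B}.$$

So for unbiased patterns the problem is solved, or recognized as infeasible, in the same time at every $\alpha$. Both theorems depend on the following one.

**Theorem 3 (nondegeneracy).** *For all $m$ and $B,D>0$ there is $\zeta$ such that, with probability at least $1-N^{-B}$, the following holds. If $\kappa\ge N^{-D}$, then $C_\Gamma$ is regular and*
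$$x_\mu\ge N^{-\zeta}\quad(\mu\in\Gamma),\qquad g_\mu\ge N^{-\zeta}\quad(\mu\notin\Gamma).$$

The obvious argument removes one pattern and applies the central limit theorem to its field. It bounds the probability that this pattern is degenerate only by $O(N^{-1/2})$, which allows $\sqrt N$ exceptions. The new step is an exchange argument between $J$ and $x$ that improves this bound to any power of $N$. It uses an inequality of Halász type [15], with short relations counted in the spirit of [16], and the least common denominator method of Rudelson and Vershynin [17].

## Description of the algorithm

### Iteration loop

Below capacity I use the parallel AdaTron rule [4]. Start at $x^{(0)}=0$ and put
$$x^{(t+1)}=\Big[x^{(t)}+\frac1{K^2N}\big(\mathbf 1-AA^Tx^{(t)}\big)\Big]_+ , \tag{4}$$
where $K$ is the constant in Lemma 1(a). The rule is old. What is new is the proof that it finds $\Gamma$ after $O(\log N)$ steps, each of which costs $O(N^2)$ operations. Formula (3) then gives $J$ exactly. Alternatively, $O(\log(1/\varepsilon))$ steps give it to accuracy $\varepsilon$.

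All neurons can be updated together. Let $\eta$ be the $p\times(N+1)$ pattern matrix, and let the columns of $X$ hold the embedding strengths of the neurons. With $\circ$ denoting the entrywise product, the synaptic matrix $\mathcal J$ is $\eta^T(\eta\circ X)$ with its diagonal set to zero. The fields are $\eta\circ(\eta\mathcal J)$. One step for the whole network therefore costs two matrix products.

### Training near the critical capacity

The second procedure uses the solver of Lee, Song and Zhang [8]. It treats programs $\min c\cdot v$ with $n$ variables and constraints $Mv=b$, $v\in\prod K_i$. The matrix $M$ has full row rank, and the $K_i$ are compact convex sets of bounded dimension with explicit self-concordant barriers. Suppose $|v|\le R$ on $\prod K_i$. The solver returns $v\in\prod K_i$ with
$$c\cdot v\le \mathrm{OPT}+|c|R\delta,\qquad \|Mv-b\|_1\le3\delta\Big(R\sum|M_{ij}|+\|b\|_1\Big).$$
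For $\delta=n^{-O(1)}$ its expected cost is $n^{\omega_*+o(1)}$.

Take $\zeta$ from Theorem 3, applied with $D+1$. Let $\delta$ be a sufficiently small inverse power of $N$.

1. Apply the solver to minimize $\sum t_i$ subject to $u=A^Tw$, $\sum w_\mu=1$, $0\le w_\mu\le1$ and $u_i^2\le t_i\le2$. Rescale the output $w$ to have sum one, and put $\tilde u=A^Tw$.
2. If $|\tilde u|<N^{-D}$, report $\kappa<N^{-D}$ and stop.
3. Put $\tilde J=\tilde u/|\tilde u|^2$ and $\tilde\Gamma=\{\mu:\xi^\mu\cdot\tilde J<1+N^{-\zeta}/2\}$. Evaluate (3) with $\tilde\Gamma$ and check (2).

The vector $\tilde u$ lies in the convex hull of the patterns. Hence $|\tilde u|\ge\kappa$, and a report in step 2 is correct. The point $u^*$ of the hull nearest to the origin satisfies
$$|\tilde u-u^*|^2\le|\tilde u|^2-\kappa^2\le N^{O(1)}\delta .$$
If step 3 is reached, then $\kappa\ge N^{-D-1}$ and $J=u^*/|u^*|^2$. For small enough $\delta$ we have $|\tilde J-J|\le N^{-\zeta-1}$, so Theorem 3 gives $\tilde\Gamma=\Gamma$. Step 3 costs $N^{\omega+o(1)}$ operations. This reduces the first part of Theorem 2 to Theorem 3.

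## Analysis of the optimal solution: a proof of nondegeneracy

### Notation and tools

Write $A=\tilde A+m\,y\mathbf 1^T$. Given $y$, the entries of $\tilde A$ are independent, bounded and centred.

Fix an integer $k\ge1$ and put $q=((1-|m|)/2)^{2k}$. For a real vector $v$ let
$$\rho_\delta(v)=\sup P\Big(\Big|\sum_i\epsilon_iv_i-t\Big|\le\delta\Big).$$
The supremum is over $t\in\mathbb R$ and over independent signs $\epsilon_i$ that take each value with probability at least $q$. Deleting coordinates of $v$ cannot decrease $\rho_\delta$. Also $\rho_\delta(v')\le\rho_{\delta+\|v-v'\|_1}(v)$.

I use three standard estimates [17,18]. Esseen's inequality gives
$$\rho_\delta(v)\le C\delta\int_{|\tau|\le1/\delta}\exp\Big(-q\sum_i\sin^2(\tau v_i)\Big)d\tau. \tag{5}$$
If $cN$ coordinates of $v$ have modulus at least $c/\sqrt N$, the Kolmogorov–Rogozin inequality gives
$$\rho_\delta(v)\le C\delta\qquad(\delta\ge N^{-1/2}). \tag{6}$$
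Finally, suppose independent variables $Z_1,\dots,Z_n$ satisfy $P(|Z_i|\le\delta)\le C\delta$ for all $\delta\ge\delta_0$. Then
$$P\big(|Z|\le\delta\sqrt n\big)\le(C'\delta)^n\qquad(\delta\ge\delta_0). \tag{7}$$

Let $J^M$ solve (1) with the patterns in a set $M$ removed. It is the projection of $0$ onto the polyhedron of the remaining constraints. By (2), $J$ is the projection of $A_M^Tx_M$ onto the same polyhedron. Projections do not increase distances, so
$$|J-J^M|\le|A_M^Tx_M|. \tag{8}$$

A *test vector* is a vector $\sigma$ with $2k$ entries $\pm1$ and all other entries zero. If $\sigma$ is indexed by the columns of $A$, call a row *free* for $\sigma$ when it agrees with $\sigma$ or with $-\sigma$ on the support of $\sigma$. Free columns, for $\sigma$ indexed by rows, are defined in the same way. A coordinate of $J$ or $x$ is *large* if its modulus is at least $N^{-3}$.

The next two lemmas are proved in the Appendix.

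**Lemma 1.** *Fix $\gamma\in(0,1)$. With probability $1-e^{-cN}$ the following statements hold, with $K$ and $c_1$ depending only on $m,\alpha_0,\alpha_1$.*

*(a) $\|\tilde A\|\le K\sqrt N$.*

*(b) If $\kappa>0$, then $J$ has at least $c_1N$ coordinates of modulus at least $c_1|J|/\sqrt N$. Both $J$ and every $x$ satisfying (2) have at least $c_1N$ large coordinates.*

*(c) If $u\in\mathbb R^p$ has at most $(1-\gamma)N$ nonzero entries, then $|A^Tu|\ge c_\gamma\sqrt N|u|$. This remains true after deleting any $\sqrt N$ or fewer columns of $A$.*

*(d) Put $c_2=qc_1/2$. There is a constant $r_0$ such that, for any set of at least $c_1N$ rows and any $r_0$ test vectors with disjoint supports, one of these vectors has at least $c_2N$ free rows in the set. The same holds for columns.*

**Lemma 2.** *Let $v\in\mathbb R^s$ satisfy $a\le|v_i|\le2a$ for all $i$, and let $\delta\le a$. If $R$ test vectors satisfy $|\sigma\cdot v|\le\delta$, then for large $s$*
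$$\rho_\delta(v)\le C\sqrt{\frac{\log s}{s}}\,\Big(\frac R{s^{2k}}+\frac1{s^k}\Big).$$

The aim is to prove $\rho_\delta(J)\le N^{-k}$ for some $\delta=N^{-O(1)}$. For the rest of this section put
$$\gamma=\frac1{4k+4},\qquad S_*=\{\mu:g_\mu\le N^{-k-2}\}.$$
The argument depends on whether $S_*$ has at least $(1-\gamma)N$ elements.

### Many patterns near the minimal field

Call a unit vector *spread* if at least $c_1N$ of its coordinates have modulus at least $c_1/\sqrt N$.

**Lemma 3.** *With probability $1-e^{-cN}$, every spread vector $u$ for which $(1-\gamma)N$ fields $\xi^\mu\cdot u$ lie in one interval of length $N^{-k-1}$ satisfies $\rho_{N^{-k-1}}(u)\le N^{-k}$.*

*Proof.* Put $\tau_0=\sqrt{c_1N/8}$ and
$$\Lambda(u)=\inf\{\tau\ge\tau_0:\ \operatorname{dist}(\tau u,\mathbb Z^N)\le\log N\}.$$
At least $c_1N/2$ coordinates of $u$ have modulus between $c_1/\sqrt N$ and $1/(2\tau_0)$. Hence $\operatorname{dist}(\tau u,\mathbb Z^N)\ge c|\tau|$ for $|\tau|\le\tau_0$. Since $|\sin\pi t|\ge2\operatorname{dist}(t,\mathbb Z)$, inequality (5) gives
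$$\rho_\delta(u)\le C\delta+Ce^{-4q\log^2N}\qquad(\delta\ge1/\Lambda(u)). \tag{9}$$
It therefore suffices to exclude $\Lambda(u)\le N^{k+1}$.

Consider the spread vectors with $T\le\Lambda(u)<2T$, for a dyadic value $T\in[\tau_0,N^{k+1}]$. Each lies within $2\log N/T$ of the direction of an integer vector of norm at most $3T$. There are at most $(CT/\sqrt N)^N$ such integer vectors. Choosing one representative for each gives a net of this class with mesh $4\log N/T$.

Suppose the fields of $u$ on a set $S$ of $\lceil(1-\gamma)N\rceil$ patterns lie in an interval as stated. Let $u'$ be the representative of $u$. Round $m\sum u_i$ and an endpoint of the interval to multiples $t,h$ of $1/T$. There are polynomially many pairs $(t,h)$. By Lemma 1(a),
$$|(\tilde Au'+ty-h\mathbf 1)_S|\le C\sqrt N\log N/T .$$
For fixed $u',t,h,S$, condition on $y$ and apply (9) and (7). The probability is at most $(C\log N/T)^{(1-\gamma)N}$. Summing over all choices gives at most
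$$N^{O(1)}2^p\big(CT^\gamma\log N/\sqrt N\big)^N\le e^{-N},$$
because $T^\gamma\le N^{1/4}$. ∎

Apply the lemma to $u=J/|J|$, which is spread by Lemma 1(b). If $|S_*|\ge(1-\gamma)N$, it gives $\rho_{N^{-k-2}}(J)\le N^{-k}$.

### Few patterns near the minimal field

Let $\mathcal E$ be the event that Lemma 1 holds, $\kappa\ge N^{-D}$ and $|S_*|<(1-\gamma)N$. On $\mathcal E$ the vector $x$ is unique by Lemma 1(c). Also $|J|\le N^D$ and $\|x\|_1\le N^{2D}$.

Call $v\in\{J,x\}$ *$(\beta,\zeta)$-diffuse* if $\rho_{N^{-\zeta}}(v_I)\le N^{-\beta}$ for every set $I$ of at least $c_2N$ large coordinates of $v$.

**Lemma 4 (exchange).** *For $0\le\beta\le k$ and $\zeta>0$ there is $\zeta'$ such that, outside an event of probability $N^{-k-1}$, the following holds on $\mathcal E$. If one of the vectors $J,x$ is $(\beta,\zeta)$-diffuse, then the other is $(\beta+\frac14,\zeta')$-diffuse.*

*Proof.* Put $\delta=N^{-\zeta'}$ with $\zeta'$ large. A *relation* of $v$ is a test vector $\sigma$, supported on large coordinates of $v$, with $|\sigma\cdot v|\le\delta$. I first show that relations are unlikely and then apply Lemma 2.

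Let $(J,x)$ and $(J',x')$ satisfy (2) for matrices $A$ and $A'=A+W$. Then
$$g-g'=A(J-J')-WJ',\qquad A^T(x-x')=J-J'+W^Tx'. \tag{10}$$
Complementarity gives $(x-x')\cdot(g-g')\le0$. Substituting (10), we obtain
$$|J-J'|^2\le x\cdot WJ'-x'\cdot WJ. \tag{11}$$

*1) Relations of $J$.* Fix a constant $r>r_0$ and test vectors $\sigma^1,\dots,\sigma^r$ on disjoint sets of columns. Let $\mathcal A$ be the event that $\mathcal E$ holds, $x$ is $(\beta,\zeta)$-diffuse, and all $\sigma^j$ are relations of $J$. I claim that
$$P(\mathcal A)\le N^{-\beta(r-r_0)}. \tag{12}$$

Let $F_j$ be the set of rows free for $\sigma^j$. On the support of $\sigma^j$, a row $\mu\in F_j$ equals $\epsilon^j_\mu\sigma^j$ for some sign $\epsilon^j_\mu$. Condition on $y$, on the sets $F_j$, and on everything in $A$ except these signs. The signs are then independent, and each takes both values with probability at least $q$.

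If no choice of signs belongs to $\mathcal A$, there is nothing to prove. Otherwise fix one such choice, with matrix $A$. Let $A'$ be any other choice in $\mathcal A$. Then
$$W=\sum_jw^j(\sigma^j)^T,\qquad w^j=\epsilon'^j-\epsilon^j .$$
All entries of $WJ$ and $WJ'$ have modulus at most $2r\delta$. Hence (11) gives
$$|J-J'|\le\delta_1:=N^{D+1}\sqrt\delta .$$

If $x'_\mu>0$, then $g'_\mu=0$, and (10) gives $g_\mu\le\sqrt N\delta_1+2r\delta\le N^{-k-2}$. Thus $x-x'$ is supported on $S_*$. The vector $W^Tx'$ vanishes outside the $2kr$ columns used by the $\sigma^j$. Deleting these columns in (10) and applying Lemma 1(c) gives $|x-x'|\le\delta_1$. Using (10) again, together with $\|A\|,\|W\|\le2\sqrt{pN}$, we find
$$|w^j\cdot x|\le|W^Tx|\le N^2\delta_1\le N^{-\zeta}\qquad\text{for all } j.$$

So each sum $\sum_{\mu\in F_j}\epsilon'^j_\mu x_\mu$ lies within $N^{-\zeta}$ of a fixed number. Here $x$ belongs to the fixed matrix $A$ and does not depend on the signs $\epsilon'$. By Lemma 1(b,d), at least $r-r_0$ of the sets $F_j$ contain $c_2N$ large coordinates of $x$. For each of them the probability is at most $N^{-\beta}$. These events are independent, which proves (12).

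*2) Relations of $x$.* Now take the $\sigma^j$ on disjoint sets of rows, and exchange the roles of $J$ and $x$ in the definition of $\mathcal A$. Leave only the signs of the free columns random. Two choices in $\mathcal A$ differ by $W=\sum_j\sigma^j(w^j)^T$. We have
$$|x\cdot WJ'|\le\sum_j|\sigma^j\cdot x|\,|w^j\cdot J'|\le2r\delta N^{D+1/2},$$
and the same bound holds for $|x'\cdot WJ|$. Thus again $|J-J'|\le\delta_1$.

For $\mu$ in the support of $\sigma^j$, both $x_\mu$ and $x'_\mu$ are positive, so $g_\mu=g'_\mu=0$. The first identity in (10) gives $|w^j\cdot J'|\le\sqrt N\delta_1$. Hence $|w^j\cdot J|\le3\sqrt N\delta_1\le N^{-\zeta}$. Inequality (12) follows as before.

*3) Counting.* Work on the event that $\mathcal E$ holds and one of the two vectors is $(\beta,\zeta)$-diffuse. Let $v$ be the other vector, and let $Z$ count its $r$-tuples of relations with disjoint supports. There are $O(N^{2kr})$ candidate tuples. By (12) and Markov's inequality,
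$$Z\le N^{2kr-\beta(r-r_0)+k+3}$$
outside an event of probability $O(N^{-k-3})$. Choose $r$ so large that $Z^{1/r}\le N^{2k-\beta+1/8}$.

Let $I$ be any set of at least $c_2N$ large coordinates of $v$. Their moduli lie between $N^{-3}$ and $N^{2D}$, so one dyadic range contains at least $cN/\log N$ of them. Form $r$ disjoint blocks of equal size $s\ge c'N/\log N$ within this range. The product of the numbers of relations in the blocks is at most $Z$, so some block has at most $Z^{1/r}$ relations. Lemma 2, applied to that block, gives
$$\rho_\delta(v_I)\le N^{-1/2+o(1)}\big(N^{-\beta+1/8}+N^{-k}\big)\le N^{-\beta-1/4}. \qquad ∎$$

### Proof of Theorem 3

Take $k\ge B+2$. Every vector is $(0,1)$-diffuse. Starting from $x$ and applying Lemma 4 alternately $4k+1$ times, we find that $J$ is $(k,\zeta_1)$-diffuse on $\mathcal E$ for some $\zeta_1\ge k+2$. Together with Lemma 3, this shows that outside an event of probability $O(N^{-k-1})$,
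$$\kappa\ge N^{-D}\quad\Longrightarrow\quad\rho_{N^{-\zeta_1}}(J)\le N^{-k}. \tag{13}$$

Put $\zeta=\zeta_1+2$. Suppose the conclusion of (13) holds, and that $x_\mu,g_\mu<N^{-\zeta}$ for some pattern $\mu$ and some $x$ satisfying (2). By (8), $|J-J^{\{\mu\}}|\le N^{1/2-\zeta}$. With $\delta=N^{-\zeta_1}/2$, it follows that
$$|\xi^\mu\cdot J^{\{\mu\}}-1|\le\delta\qquad\text{and}\qquad\rho_\delta(J^{\{\mu\}})\le N^{-k}.$$
The vector $J^{\{\mu\}}$ is independent of $\xi^\mu$. These two inequalities therefore hold together with probability at most $N^{-k}$. A sum over $\mu$ proves the stated lower bounds for every $x$ satisfying (2).

If $C_\Gamma$ were singular, we could move $x$ along a null vector of $A_\Gamma^T$ until an entry in $\Gamma$ vanished. This would preserve (2) and contradict the lower bounds. ∎

## Analysis of the convergence time

In this section $m=0$, so $A=\tilde A$.

### Below the critical capacity

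I first record a consequence of Lemma 1. If $|S|\le(1-\gamma)N$, then every $u\in\mathbb R^p$ satisfies
$$\sqrt N|u|\le C_\gamma\big(|A^Tu|+\|u_{S^c}\|_1\big). \tag{14}$$
To see this, add to $S$ the indices of the $\lfloor\gamma N/2\rfloor$ largest entries of $u$ outside $S$, in modulus. The remaining part of $u$ has norm at most $\|u_{S^c}\|_1/\sqrt{\gamma N/2}$. Apply Lemma 1(a) to this part and Lemma 1(c), with $\gamma/2$, to the rest. A related restricted convexity of the dual problem appears in [19].

**Lemma 5.** *If $\alpha_1<2$, there is $\kappa_0>0$ with $P(\kappa<\kappa_0)\le e^{-cN^{1/3}}$.*

*Proof.* Shcherbina and Tirozzi proved Gardner's formula for binary patterns [20, Theorem 3]. It implies that $P(\kappa\ge\kappa_1)\to1$ whenever
$$\alpha_1\,E(z+\kappa_1)_+^2<1,$$
where $z$ is standard normal. Such a $\kappa_1>0$ exists because $\alpha_1<2$.

Consider the least number of patterns whose removal leaves stability at least $\kappa_1$. Replacing one pattern changes it by at most one, and it is zero with probability at least $1/2$. By McDiarmid's inequality it is at most $N^{2/3}$, except with probability $e^{-cN^{1/3}}$.

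For each set $M$ of at most $N^{2/3}$ patterns, the unit vector $u=J^M/|J^M|$, when defined, is independent of $A_M$. Hence $|A_Mu|^2\le N^{3/4}$ except with probability $e^{-cN^{3/4}}$. A union bound over $M$ now provides a unit vector $u$ with $|(\kappa_1\mathbf 1-Au)_+|=o(\sqrt N)$.

Choose a probability vector $w$ with $|A^Tw|=\kappa$. If $\kappa\le\kappa_1$, then (14) with $S=\emptyset$ gives $|w|\le C/\sqrt N$. Therefore $\kappa\ge w\cdot Au\ge\kappa_1-o(1)$. Take $\kappa_0=\kappa_1/2$. ∎

**Lemma 6.** *For every $\kappa_0>0$ there are $\gamma,\theta>0$ such that, with probability at least $1-e^{-c\log^2N}$,*
$$\kappa\ge\kappa_0\quad\Longrightarrow\quad\#\{\mu:g_\mu\le\theta\}\le(1-\gamma)N.$$

*Proof.* Assume $\kappa\ge\kappa_0$ and the conclusions of Lemma 1. Then $c\le|J|\le1/\kappa_0$, and (14) with $S=\emptyset$ gives $|x|^2\le C/N$. These constants do not depend on $\gamma$ or $\theta$. I choose $\gamma\le1/8$ in part 2 below, and then $\theta$ in part 1.

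*1) Fewer than $\gamma N$ patterns have both $g_\mu\le\theta$ and $x_\mu\le\theta/N$.* Suppose a fixed set $M$ of size $\lceil\gamma N\rceil$ consists of such patterns. By (8), $|J-J^M|\le K\theta$. Hence
$$|A_MJ^M-\mathbf 1|\le C\theta\sqrt N.$$
For small $\theta$, Lemma 1(b) also shows that $J^M$ has $cN$ coordinates of modulus at least $c/\sqrt N$. Since $J^M$ is independent of $A_M$, (6) and (7) bound the probability by $(C\theta/\sqrt\gamma)^{\gamma N}$. For small enough $\theta$, the sum over all $M$ is at most $e^{-N}$.

*2) Fewer than $(1-2\gamma)N$ patterns have $x_\mu>\theta/N$.* The idea is that otherwise new input neurons would receive almost no weight, which contradicts the symmetry between inputs.

Let $T$ be any set of $\lfloor(1-2\gamma)N\rfloor$ patterns, and put $G=A_TA_T^T$. Lemma 1(c) gives $\|G^{-1}\|\le C_\gamma/N$. I claim that, with probability $1-e^{-cN}$, every such $T$ also satisfies
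$$\operatorname{tr}G^{-1}\ge\frac1{8\gamma}. \tag{15}$$

We have $(G^{-1})_{\mu\mu}=d_\mu^{-2}$, where $d_\mu$ is the distance of $\xi^\mu$ from the span of the other patterns in $T$. Fix $R\subset T$ of constant size $n_0$. Condition on the patterns in $T\setminus R$, which we may assume to be linearly independent. Their span has codimension at most $2\gamma N+n_0+1$.

The distances from the patterns in $R$ to this span are independent, and they bound the corresponding $d_\mu$ from above. By the Hanson–Wright inequality [21], each squared distance exceeds $4\gamma N$ with probability at most $e^{-c\gamma N}$. For large $n_0$, a union bound over $T$ and $R$ shows that all but $n_0$ of the $d_\mu^2$ are at most $4\gamma N$. This proves (15).

Now suppose that $x_\mu>\theta/N$ throughout some such $T$. Append to $A$ a matrix $U$ of $n=\lceil\log^2N\rceil$ fresh random sign columns. Let $J^+$ be the new optimum, and let $J''$ be its part on the new columns. The dual objective
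$$f(x')=\tfrac12|A^Tx'|^2-\mathbf 1\cdot x'\qquad(x'\ge0)$$
has minimum $f(x)=-|J|^2/2$. For the enlarged problem it gains the term $\frac12|U^Tx'|^2$. Put
$$H=U_T^TG^{-1}U_T,\qquad u=-G^{-1}U_TH^{-1}U^Tx,$$
with $u$ extended by zero outside $T$. Then $U^T(x+u)=0$.

Conditional on $A$, the following three bounds hold together with probability at least $1/2$:

- $\|H^{-1}\|\le16\gamma$. Indeed, $EH=(\operatorname{tr}G^{-1})I$, and each entry of $H$ has variance at most $2\|G^{-1}\|_F^2=O(1/N)$.
- $|U^Tx|^2\le4n|x|^2$, by Markov's inequality.
- All entries of $G^{-1}U_T$ have modulus at most $N^{-3/4}$, by Hoeffding's inequality.

They imply $\|u\|_\infty\le CnN^{-5/4}<\theta/N$, so $x+u\ge0$. The vector $(J,0)$ is feasible for the enlarged problem, and $g$ vanishes on $T$. Using $x+u$ in the enlarged dual problem, we get
$$|J''|^2\le|J|^2-|J^+|^2\le2\big(f(x+u)-f(x)\big)=(U^Tx)^TH^{-1}U^Tx\le C\gamma\,\frac nN .$$

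On the other hand, Lemma 1(a,b) applies to the enlarged matrix. It shows that a fixed positive fraction of the coordinates of $J^+$ have modulus at least $c/\sqrt N$. The columns are exchangeable, so the $n$ new ones behave as a uniform random sample. Hence $|J''|^2\ge cn/N$, except with probability $e^{-cn}$.

The constants in these two bounds on $|J''|^2$ do not depend on $\gamma$. For small $\gamma$ the bounds are incompatible, so the supposition has probability at most $2e^{-cn}$. Parts 1 and 2 together prove the lemma. ∎

*Proof of Theorem 1.* Assume the conclusions of Lemmas 1, 5 and 6 and of Theorem 3 with $D=1$. Put $\Delta_t=f(x^{(t)})-f(x)$. By (2),
$$\Delta_t=\tfrac12|A^Tx^{(t)}-J|^2+g\cdot x^{(t)}. \tag{16}$$

Rule (4) is projected gradient descent for $f$, whose gradient has Lipschitz constant at most $K^2N$. Consequently
$$f(x^{(t+1)})\le\min_{z\ge0}\Big\{f(z)+\tfrac12K^2N|z-x^{(t)}|^2\Big\}. \tag{17}$$
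In particular $\Delta_t\le\Delta_0\le C$.

Apply (14) to $x^{(t)}-x$ with $S=\{\mu:g_\mu\le\theta\}$. Since $x$ vanishes outside $S$, (16) gives
$$\sqrt N|x^{(t)}-x|\le C\big(\sqrt{2\Delta_t}+\Delta_t/\theta\big)\le C'\sqrt{\Delta_t}.$$
Take $z=(1-\tau)x^{(t)}+\tau x$ in (17). This yields $\Delta_{t+1}\le(1-\tau+C\tau^2)\Delta_t$. A small constant $\tau$ gives $\Delta_t\le Ce^{-ct}$.

After $C\log N$ steps, all embedding strengths and gaps are therefore within $N^{-\zeta-2}$ of their optimal values. By Theorem 3, every later step of (4) returns a positive value for $\mu\in\Gamma$ and zero for $\mu\notin\Gamma$. All neurons have the same distribution, so a union bound over them, with $B$ increased by two, completes the proof. ∎

### At the critical capacity

It remains to prove the last assertion of Theorem 2. I use invariance under sign changes of the patterns, as in Cover's count [22] and in average-case analyses of the simplex method [23].

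For $s\in\{\pm1\}^p$, let $\kappa(s)$ be the stability of the patterns $s_\mu\xi^\mu$. Every $\kappa(s)$ has the same distribution as $\kappa$. For any set of patterns, the number of $s$ with $\kappa(s)>0$ is at most $2Q$, where
$$Q=\sum_{j=0}^{N-1}\binom{p-1}j\le2^{p-1}$$
[22]. I will show that on average almost this many satisfy $\kappa(s)\ge N^{-4B-12}$.

Let $z$ be an independent standard Gaussian vector, and put $\varepsilon=N^{-B-2}$. There are $Q$ sets $T\subset\{1,\dots,p-1\}$ with $|T|\le N-1$. For each of them, let $z_T$ be the point nearest to $z$ in the flat
$$\xi^p\cdot v=1,\qquad\xi^\mu\cdot v=0\quad(\mu\in T).$$
Call $T$ *good* if $|z|\le N$, the least singular value of $A_{T\cup\{p\}}$ is at least $\varepsilon$, and $|\xi^\nu\cdot z_T|\ge\varepsilon^2$ for all other patterns $\nu$.

An $N\times N$ random sign matrix has least singular value below $\varepsilon$ with probability at most $C\varepsilon\sqrt N+e^{-cN}$ [17]. The same bound follows for any fixed set of at most $N$ patterns. There are two cases for the condition on a pattern $\nu$.

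- Let $|T|\le N-2$, and suppose $A_{T\cup\{p,\nu\}}$ has least singular value at least $\varepsilon$. Given $A$, the field $\xi^\nu\cdot z_T$ is Gaussian with standard deviation at least $\varepsilon$. Its modulus is below $\varepsilon^2$ with probability at most $\varepsilon$.
- Let $|T|=N-1$, and suppose $A_{T\cup\{\nu\}}$ has least singular value at least $\varepsilon$. Then $|\xi^\nu\cdot z_T|\ge\varepsilon|z_T|\ge\varepsilon/\sqrt N\ge\varepsilon^2$.

Summing over $\nu$ shows that each $T$ is good with probability at least $1-N^{-B}$.

For a good $T$, write $z_T-z=\sum_{\mu\in T\cup\{p\}}\lambda_\mu\xi^\mu$. Define $s$ by $s_p=1$, by $s_\mu=\operatorname{sgn}\lambda_\mu$ on $T$ (either sign if $\lambda_\mu=0$), and by $s_\nu=\operatorname{sgn}(\xi^\nu\cdot z_T)$ elsewhere. The Kuhn–Tucker conditions show that $z_T$ is the point nearest to $z$ in the polyhedron
$$\xi^p\cdot v=1,\qquad s_\mu\xi^\mu\cdot v\ge0\quad(\mu<p).$$
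The inequalities that are tight there are exactly those in $T$. Different good sets therefore give different sign vectors.

Add to $z_T$ the shortest vector whose fields are $s_\mu\varepsilon^3/(2N)$ on $T$ and zero on pattern $p$. This changes every other field by at most $\varepsilon^2/2$. The resulting vector has all signed fields at least $\varepsilon^3/(2N)$ and norm at most $3N^2/\varepsilon$. Hence
$$\kappa(s)=\kappa(-s)\ge\frac{\varepsilon^4}{6N^3}\ge N^{-4B-12}.$$
The expected number of $s$ with $0<\kappa(s)<N^{-4B-12}$ is thus at most $2QN^{-B}$. Dividing by $2^p$ completes the proof of Theorem 2. ∎

## Conclusion

For random binary patterns, $O(\log N)$ digits of the optimal perceptron determine its embedded patterns. Below capacity, for unbiased patterns, AdaTron therefore finds them exactly in $O(N^2\log N)$ operations. The constant in this bound depends on the distance from $\alpha_c$. The second procedure has no divergent time scale and needs $O(N^{2.38})$ operations. Any faster solver of inverse polynomial accuracy can be substituted in it.

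Some questions remain open. Theorem 1 and the exclusion of very small positive stabilities are proved only for unbiased patterns. Beyond capacity the second procedure recognizes infeasibility, but it does not calculate the local optima of negative stability that Recomi finds numerically. I also prove no bound on the number of steps of Recomi itself.

## Appendix

### Proof of Lemma 1

The net arguments follow the standard division into nearly sparse and other vectors [17].

(a) This is the usual norm bound for a matrix with independent, bounded, centred entries [21]. Assume it from now on.

(b) Write $\tilde\eta^\mu=(\eta^\mu_i-m)_{i\le N}$. For a unit vector $u$,
$$\xi^\mu\cdot u=y_\mu(\tilde\eta^\mu\cdot u+t),\qquad t=m\sum_iu_i .$$
The Paley–Zygmund inequality gives $P(|\tilde\eta^\mu\cdot u+t|\ge c)\ge c$, uniformly in $u$ and in $t\in\mathbb R$. The sign $y_\mu$ is independent of $\tilde\eta^\mu$. So, for fixed $u$ and $t$, among any fixed set of at least $p/2$ patterns at least $c_3N$ of these fields are below $-c_3$, except with probability $e^{-c_3N}$.

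Let $V$ be a subspace of dimension at most $c_1N$ that is independent of these patterns. Take a $c_1$-net of its unit sphere, of size at most $(3/c_1)^{c_1N}$, and a $c_1$-grid for $t\in[-\sqrt N,\sqrt N]$. For a unit vector within $c_1$ of $V$, passing to the net and the grid changes the vector of fields by at most $Cc_1\sqrt N$. For small $c_1$, every such unit vector therefore has a negative field, except with probability $e^{-c_3N/2}$.

Apply this to all coordinate subspaces of dimension $\lfloor c_1N\rfloor$. Apply it also to all spans of $\lfloor c_1N\rfloor$ patterns, using the remaining patterns. For small $c_1$ there are at most $e^{c_3N/4}$ such subspaces. Since all fields of $J$ are positive, $J/|J|$ has distance more than $c_1$ from each of them.

The coordinate subspaces give the assertion about $J$. The spans, together with $J=A^Tx$, show that at least $c_1N$ entries of $x$ are at least $c_1|J|/(p\sqrt N)$. All these coordinates are large because $|J|\ge N^{-1/2}$.

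(c) Condition on $y$. There are $e^{o(N)}$ choices of deleted columns. For a unit vector $u$ write $A^Tu=\tilde A^Tu+t\mathbf 1$, where $|t|\le\sqrt p$. For fixed $u$ and $t$ the coordinates are independent. By Paley–Zygmund and Chernoff, the retained coordinates have norm at least $c_4\sqrt N$, except with probability $e^{-c_4N}$.

For a small constant $c_5$, consider the unit vectors within $c_5$ of a vector with at most $c_5N$ nonzero entries. They have a $3c_5$-net of size at most $e^{c_4N/2}$. This net, a grid for $t$, and (a) prove the assertion for them.

Every other unit vector has $cN$ entries of modulus at least $c/\sqrt N$, so (6) applies. Those with at most $(1-\gamma)N$ nonzero entries have an $\varepsilon$-net within the same class, of size at most $2^p(6/\varepsilon)^{(1-\gamma)N}$. By (7), an $\varepsilon$-grid for $t$, and (a), the probability that one of them has retained norm below $\varepsilon\sqrt N$ is at most
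$$e^{o(N)}\,2^p\,(6/\varepsilon)^{(1-\gamma)N}(C\varepsilon)^{N-\sqrt N}.$$
This is below $e^{-N}$ for a sufficiently small constant $\varepsilon$.

(d) Given $y$, each row is free with probability at least $q$. These events are independent across rows and across test vectors with disjoint supports. For a fixed set of rows and $r_0$ fixed test vectors, Chernoff's bound makes the failure probability at most $e^{-r_0qc_1N/8}$. There are at most $2^pN^{O(kr_0)}$ choices, so a large constant $r_0$ suffices. The proof for columns is the same. ∎

### Proof of Lemma 2

Put $F(\tau)=\sum_i\sin^2(\tau v_i)$. The function $\sqrt F$ is even and subadditive. Let
$$L=\frac{(k+1)\log s}q,\qquad Z=\{|\tau|\le1/\delta:F(\tau)\le L\}.$$
Writing $|Z|$ for Lebesgue measure, (5) gives $\rho_\delta(v)\le C\delta|Z|+Cs^{-k-1}$.

Cut the real line into intervals of length $1/(8a)$. For $|\tau|\le1/(8a)$ we have
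$$s(a\tau)^2/2\le F(\tau)\le s/16.$$
Two points of $Z$ in the same interval therefore differ by at most $\sqrt{8L/s}/a$. Moreover, $F\le(\sqrt L+\sqrt s/4)^2\le s/4$ throughout any interval that meets $Z$. With $S(\tau)=\sum_i\cos(2\tau v_i)=s-2F(\tau)$, it follows that
$$|Z|\le C\sqrt{L/s}\;\big|\{|\tau|\le2/\delta:S(\tau)\ge s/2\}\big|. \tag{18}$$

Let $e(\tau)$ be the elementary symmetric polynomial of degree $2k$ in the numbers $\cos(2\tau v_i)$. By Newton's identities, $e-S^{2k}/(2k)!$ is a bounded combination of terms of size at most $|S|^js^{k-j/2}$ with $j\le2k-2$. Young's inequality gives
$$S^{2k}\le2(2k)!\,e+Cs^k. \tag{19}$$

The Fejér kernel $\Psi(\tau)=\sin^2(\delta\tau)/(\pi\delta\tau^2)$ has integral one and is at least $c\delta$ for $|\tau|\le2/\delta$. It satisfies
$$\int\Psi(\tau)\cos(2\tau h)\,d\tau=(1-|h|/\delta)_+ .$$
Since $e(\tau)=2^{-2k}\sum_\sigma\cos(2\tau\,\sigma\cdot v)$, with the sum over all test vectors, we have $\int\Psi e\le R$.

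Integrating (19) against $\Psi$ bounds the measure on the right of (18) by $C(R+s^k)/(\delta s^{2k})$. This proves the lemma. ∎
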